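\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rad}{\operatorname{rad}}

\title[Dual nets with many components]{Dual nets with many components in projective planes of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study dual $k$-nets of order $n$ in the projective plane over a field of characteristic $p$, assuming neither a labeling by a group nor $p>n$. We show that $k\geq 6$ forces $0<p\leq n$. For $p\geq 17$, we classify the dual $k$-nets with $k\geq 6+\log_2\log_p(2n)$, and those with $k\geq 6$ whose cross-ratios lie in the prime field. Each of them is the projection of a family of hyperplanes from a pencil in a finite projective space.
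\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p\geq 0$. A \emph{dual $k$-net} of order $n$ in $\PG(2,\K)$ consists of $k\geq 3$ pairwise disjoint sets of $n$ points, its \emph{components}, such that a line meeting two components meets every component in exactly one point. The $k$ points on such a line form a \emph{block}. Any three components form a dual $3$-net, and hence a light dual multinet labeled by a quasigroup in the sense of \cite{kn}. In algebraic geometry the same objects appear as pencils of plane curves of degree $n$ with $n^2$ base points and $k$ completely reducible members; see \cite{fy}.

The classification theorems in \cite{bkn,kn,knp3} rest on two hypotheses: the labeling quasigroup is a group, and $p=0$ or $p>n$. Much less is known without a group. For $p=0$ and $n\geq 2$, Pereira and Yuzvinsky \cite{py} proved that $k\leq 5$, and Stipins \cite{st} and Yuzvinsky \cite{yu} that $k\leq 4$. Korchm\'aros, Nagy and Pace \cite{knpk} extended the latter bound to $p>3^{\varphi(n^2-n)}$. They also showed that, in any characteristic, all blocks have the same cross-ratios. We call the field generated by these the \emph{cross-ratio field} of the dual net.

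When $p$ is small, $k$ is unbounded. An affine subplane of order $q$ gives an example with $k=q+1$. Further examples, based on an idea of Lunardon, are given in \cite{knpk}, together with a description of the case where $k\geq 4$ and one component lies on a line. These constructions have a common form.

\begin{definition}\label{df:linear}
A dual net is \emph{linear over $\F_q$} if there are a finite $\F_q$-subspace $W$ of $\K^3$ and vectors $u,v\in \K^3$ such that every component is represented by one of the cosets $v+W$ and $u+tv+W$, $t\in\F_q$.
\end{definition}

Korchm\'aros and Nagy \cite{kn} point to finite geometry as a rich source of examples in small characteristic, and exclude that range from their classification. Our main result shows that, for dual nets with sufficiently many components, there is no other source. Let $\Omega(\ell)$ be the number of prime factors of $\ell$, counted with multiplicity.

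\begin{theorem}\label{th:main}
Let $\K$ be an algebraically closed field of characteristic $p\geq 0$, and let $\Lambda$ be a dual $k$-net of order $n\geq 2$ in $\PG(2,\K)$ with $k\geq 6$.
\begin{enumerate}[\rm(i)]
\item We have $0<p\leq n$.
\item If $p\geq 5$, then the cross-ratio field of $\Lambda$ is finite, of order $p^\ell<2n$.
\item If $p\geq 17$ and $k\geq 6+\Omega(\ell)$, then $\Lambda$ is linear over $\F_{p^\ell}$.
\end{enumerate}
\end{theorem}

By (ii), the condition on $k$ in (iii) holds whenever $k\geq 6+\log_2\log_p(2n)$. For $\ell=1$ it is just $k\geq 6$, and for $\ell$ prime it is $k\geq 7$. The conclusion of (iii) implies that $n$ is a power of $p^\ell$, that any three components are labeled by an elementary abelian group, and that $\Lambda$ extends to a dual $(p^\ell+1)$-net. Thus the group is obtained, not assumed. For $k\geq 6$, part (i) replaces the exponential bound of \cite{knpk} by a sharp one.

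The classification is not complete. Our method says nothing about $k=4$ and $k=5$, and it does not give (iii) for $p\leq 13$. The term $\Omega(\ell)$ is needed only to find six or more components whose cross-ratio field does not shrink when one of them is deleted.

The proof starts with the inflection argument of Pereira and Yuzvinsky \cite{py}. In characteristic $p$ this argument yields, instead of a contradiction, a vector field whose coefficients are $p$-th powers. We then extract $p$-th roots repeatedly, in the spirit of R\'edei's lacunary polynomials \cite{re} and of the theory of nonclassical curves \cite{sv}, until the vector field becomes multilinear in $X,X^p,X^{p^2},\ldots$. Theorem \ref{th:main}(iii) is an analogue for nets of the linearity conjecture for small blocking sets, for which see \cite{sz} and the recent preprint \cite{sz26}. No result on blocking sets is used here.

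Section 2 fixes the notation, and Section 3 presents and characterizes the linear examples. Section 4 attaches a foliation to a dual net and proves parts (i) and (ii). In Section 5 we interpolate the Frobenius twists of the net by forms of low degree, and in Section 6 we show that these forms are multilinear. This is used in Section 7 to lift the net to $\PG(5,\K)$. Section 8 treats the nets whose lift is still planar and completes the proof by induction on $n$.

\section{Notation, terminology and background on dual nets}

\subsection{Vectors and forms}
We write $\langle u,v\rangle$ and $u\times v$ for the standard scalar and vector products. The notation $u\parallel v$ means that $u$ and $v$ are linearly dependent. Powers such as $u^p$ and $u^{1/p}$ are taken coordinatewise. Let $X=(X_1,X_2,X_3)$ be homogeneous coordinates, put $\partial_i=\partial/\partial X_i$ and $\partial_\xi=\sum\xi_i\partial_i$, and let $L$ be the function field of the plane.

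A vector of polynomials is \emph{primitive} if its entries have no nonconstant common factor. By Gauss's lemma, a polynomial vector parallel to a primitive one is a polynomial multiple of it. In particular, if a primitive vector is parallel to all its partial derivatives, then these derivatives vanish. For a rational function $A$, we denote by $\rad A$ the product of the distinct irreducible factors of its numerator and denominator.

\subsection{The pencil}
We represent each point of a dual $k$-net $\Lambda$ by a vector $a$. The same letter denotes the linear form $\langle a,X\rangle$ and the line on which it vanishes. Thus $\Lambda$ becomes a set of $kn$ lines, and its blocks correspond to $n^2$ \emph{base points}. A point on two or more lines of the same component is a \emph{node}.

By Noether's theorem the components can be indexed as $\Lambda_t$, with $t$ in a set $T\subset\K\cup\{\infty\}$, so that the product of the lines of $\Lambda_t$ is a constant multiple of
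\[F_t=F+tG\]
for two fixed forms $F,G$ of degree $n$; see \cite[Section 2]{knpk}. Here and below, an expression $P+tQ$ means $Q$ if $t=\infty$. Any three elements of $T$ can be moved to $0,1,\infty$, and we always assume $0,1,\infty\in T$. Put $f=F/G$. The forms vanishing at all base points are exactly those in the ideal $(F,G)$.

\begin{lemma}\label{lm:base}
A nonzero form with multiplicity at least $\mu$ at every base point has degree at least $\mu n$.
\end{lemma}
\begin{proof}
Each line of $\Lambda_0$ contains $n$ base points. Hence a form of smaller degree is divisible by $F$. Divide by $F$ and use induction on $\mu$.
\end{proof}

\subsection{Balanced nets}
The lines through a base point $z$ are $\nabla F(z)+t\nabla G(z)$, $t\in T$. Hence for each block there are independent vectors $P,Q$ and nonzero scalars $\kappa_a$ such that
\begin{equation}\label{eq:block}
\kappa_a\,a=P+tQ\qquad\text{for the member $a\in\Lambda_t$ of the block.}
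\end{equation}
In particular the cross-ratio field is generated by $T\setminus\{\infty\}$. The $\kappa_a$ are unique up to a common factor. For $a,b$ in different components, we may therefore define $h(a,b)=\kappa_b/\kappa_a$, computed in the block of $a$ and $b$.

We call $\Lambda$ \emph{balanced} if the representing vectors can be rescaled so that $h=1$ everywhere. The cycles of a complete $k$-partite graph with $k\geq 3$ are generated by triangles. Hence $\Lambda$ is balanced if and only if
\begin{equation}\label{eq:triangle}
h(a,b)\,h(b,c)\,h(c,a)=1
\end{equation}
for all $a,b,c$ from three different components.

Finally, $T$ is \emph{stable} if deleting any one element of $T$ does not change the field generated by its cross-ratios.

\section{Linear dual nets}

\subsection{Examples}
Let $U=W\oplus\F_qu\oplus\F_qv$ be a finite $\F_q$-subspace of $\K^3$ in which any three $\F_q$-independent vectors are independent over $\K$. This is a nonempty open condition on a basis of $U$, so $\dim W\geq 1$ may be prescribed arbitrarily. Two vectors from different cosets $u+tv+W$ span an $\F_q$-complement of $W$, and this complement contains exactly one vector of each coset. Therefore the $q+1$ cosets form a dual $(q+1)$-net of order $|W|$. It is the projection of a pencil of hyperplanes of the finite projective space $\PG(U)$, with the axis removed.

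Taking $q=|W|=p$ shows that Theorem \ref{th:main}(i) is sharp for $p\geq 5$. If one only requires the vectors to represent distinct points, then any three cosets form a light dual multinet labeled by $W$.

\subsection{A criterion for linearity}
\begin{proposition}\label{pr:linear}
Let $p>0$. If the dual $3$-net $(\Lambda_0,\Lambda_1,\Lambda_\infty)$ is balanced, then $\Lambda$ is linear over its cross-ratio field.
\end{proposition}
\begin{proof}
Rescale the vectors so that $a+b\in\Lambda_1$ for all $a\in\Lambda_0$ and $b\in\Lambda_\infty$. Then $|\Lambda_0+\Lambda_\infty|=n$, whence $\Lambda_0=u+W$ and $\Lambda_\infty=v+W$ for an additive group $W$ of order $n$. The polynomial $\mathcal L(Y)=\prod_{w\in W}(Y+w)$, with coefficients in $\K[X]$, is additive. Moreover $\mathcal L(a)=\mathcal L(u)$ and $\mathcal L(v)$ span the pencil.

Let $t\in T\setminus\{0,\infty\}$ and $a\in\Lambda_0$. By \eqref{eq:block}, the lines of $\Lambda_t$ are the $a+tb$ with $b\in\Lambda_\infty$. Their product $t^n(\mathcal L(v)+\mathcal L(a/t))$ belongs to the pencil. Reducing modulo $a$ shows that $\mathcal L(a/t)$ is a constant multiple of $\mathcal L(a)$. Reducing modulo $a^2$, which does not divide $\mathcal L(a)$, shows that the constant is $1/t$.

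Thus the additive polynomial $t\mathcal L(Y/t)-\mathcal L(Y)$, of degree at most $n$, vanishes on the group generated by $\Lambda_0$. This group has more than $n$ elements. So the polynomial is zero, and $tW=W$. Hence $W$ is a vector space over the cross-ratio field, and $\Lambda_t$ is represented by $u+tv+W$.
\end{proof}

\section{The foliation of a dual net}

A primitive vector $\gamma$ of forms is \emph{straight} if $\langle\gamma,X\rangle=0$ and $\partial_\xi\gamma\parallel\gamma$ whenever $\langle\gamma,\xi\rangle=0$. The condition $\langle\gamma,X\rangle=0$ gives $\gamma=X\times\theta$ for some vector $\theta$ of forms. By Euler's formula, straightness is then equivalent to $\langle\gamma,\partial_\theta\theta\rangle=0$.

\begin{lemma}\label{lm:straight}
Over any field, a straight vector can be written as $\gamma=X\times\theta$ with $\partial_i\theta=0$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
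The polynomial vector $(\langle\gamma,\partial_i\theta\rangle)_i$ is orthogonal to $X$ and to $\theta$. Hence it equals $c\gamma$ for a form $c$. Replacing $\theta$ by $\theta-cX$, we get $\langle\gamma,\partial_i\theta\rangle=0$ for all $i$. Then $X\times\partial_i\theta$ is parallel to $\gamma$ and has smaller degree, so it vanishes. Thus $\partial_i\theta=c_iX$. From $\partial_j\partial_i\theta=\partial_i\partial_j\theta$ we obtain $c_ie_j-c_je_i\parallel X$, where $e_1,e_2,e_3$ is the standard basis. This forces all $c_i$ to vanish.
\end{proof}

From now on $k\geq 6$ and $n\geq 2$. Write
\begin{equation}\label{eq:gamma}
G\nabla F-F\nabla G=Z\gamma,
\end{equation}
where $\gamma$ is primitive of degree $e+1$. At each base point the left hand side has a \emph{simple zero}, that is, it vanishes and its linear part has rank $2$. So $Z$ vanishes at no base point, and $\gamma$ has a simple zero at each of them. On a line $a$ of $\Lambda$ we have $\gamma\parallel a$. Also $\langle\gamma,X\rangle=0$, and Lemma \ref{lm:base} gives
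\[n-1\leq e\leq 2n-2,\qquad \deg Z=2n-2-e<n.\]
Write $\gamma=X\times\theta$. A \emph{first integral} is an element $y\in L$ with $\partial_\theta y=0$; an example is $f$.

\begin{proposition}\label{pr:foliation}
We have $0<p\leq n$. There is a power $q=p^\varepsilon$, with $p\leq q\leq e$, such that $\gamma=X\times\rho^q$, where $\rho$ is primitive and not all $\partial_i\rho$ vanish. Moreover:
\begin{enumerate}[\rm(i)]
\item At a simple zero of $\gamma$, the order of every nonzero first integral is divisible by $p$.
\item If $p\geq 5$, then $T\subset\F_q\cup\{\infty\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a$ be a line of $\Lambda$. The form $\langle a,\theta\rangle$ is divisible by $a$, and hence so is $\langle a,\partial_\theta\theta\rangle$. Therefore $\langle\gamma,\partial_\theta\theta\rangle$ vanishes on $kn$ lines. Its degree is $3e<6n$, so $\gamma$ is straight. As $e\geq 1$, Lemma \ref{lm:straight} shows that $p>0$ and that we may take $\theta=\rho^q$ with $q\geq p$ maximal.

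(i) Put the zero at the origin of the chart $X=(1,x,y)$. There $\partial_\theta$ acts on $L$ as
\[(\theta_2-x\theta_1)\partial_x+(\theta_3-y\theta_1)\partial_y.\]
Here $\theta_1$ is a unit, while $\theta_2$ and $\theta_3$ are $p$-th powers vanishing at the origin. So the initial form of a first integral is killed by $x\partial_x+y\partial_y$, which proves (i).

Suppose that the origin is a base point, and choose $x,y$ so that $f$ has initial form $x/y$. The function $(x-\theta_2/\theta_1)/(y-\theta_3/\theta_1)$ is a first integral with the same initial form. By (i), $f-x/y$ has order at least $p-1$. On a general line through the origin, $f$ has degree at most $n-1$, and it is not constant because $f\neq x/y$. Hence $p\leq n$.

(ii) The vectors $\rho\times\partial_i\rho$ are not all zero and have degree $2e/q-1<n$. By Lemma \ref{lm:base}, there is a base point $z$ at which the linear map $\xi\mapsto\rho(z)\times\partial_\xi\rho(z)$ on $\K^3/\K z$ is nonzero. Since $\langle a^{1/q},\rho\rangle$ vanishes on $a$, this map sends the direction of each line $a$ of $\Lambda$ through $z$ to a multiple of $a^{1/q}$. There are at least three such lines, so the map is injective. Thus the cross-ratios of $T$ equal their $q$-th roots.
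\end{proof}

This proves Theorem \ref{th:main}(i) and (ii). We fix $\theta=\rho^q$ for the rest of the paper. Since $f\notin L^p$ and $[L:L^p]=p^2$, the field of first integrals is $L^p(f)$.

\section{Frobenius twists}

Until Proposition \ref{pr:subplane} inclusive, we assume that $\K=\overline{\F}_p$, that $p\geq 17$, and that $T$ is stable. Put
\[\lambda=\frac{n}{p-3}\leq\frac{n}{14},\qquad a_j=a^{p^{-j}},\qquad t_j=t^{p^{-j}}\qquad(j\in\mathbb Z).\]

\begin{definition}
A \emph{$j$-system} of degree $d<n$ is a pair $(P,Q)$ of vectors of forms of degree $d$, jointly primitive and linearly independent at every base point, such that
\[P+t_jQ=\phi_a\,a_j\quad\text{on every line }a\in\Lambda_t,\]
where $\phi_a$ is a form on $a$.
\end{definition}

The forms $\phi_a$ do not vanish at base points. Since $\gamma$ has simple zeros at the base points, we can write $\gamma=GP_0-FQ_0$, and $(P_0,Q_0)$ is a $0$-system of degree $d_0=e+1-n$.

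\begin{lemma}\label{lm:primitive}
For every $j$-system, the vector $g=GP-FQ$ is primitive.
\end{lemma}
\begin{proof}
The vector $g$ has simple zeros at the base points. Hence an irreducible curve $\mathcal C$ on which $g$ vanishes contains no base point. On its normalization, $GP=FQ$ and the divisors of $F$ and $G$ are disjoint. So $P$ vanishes on a divisor of degree $n\deg\mathcal C>d\deg\mathcal C$. Thus $P$ vanishes on $\mathcal C$, and so does $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:twisted}
Let $(P,Q)$ be a $j$-system of degree $d\leq\lambda$. If $t_j\neq t$ for some $t\in T$, then the entries of $P$ and $Q$ are $p$-th powers.
\end{lemma}
\begin{proof}
Consider the $k$ points $(t,t_j)$ of $\mathbb P^1\times\mathbb P^1$. A reducible curve of bidegree $(1,2)$ through them would contain the graph of a projectivity passing through at least $k-1$ of them. By stability, $t\mapsto t_j$ would then fix the whole cross-ratio field, contrary to the hypothesis. So any curve of bidegree $(1,2)$ through these points is irreducible. There is at most one such curve, as $k>4$.

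Take a general linear map $\pi:\K^3\to\K^2$. The matrix $A=(\pi P,\pi Q)$ is invertible at all base points. For $\xi\in\K^3$, let $\Phi(\xi)$ be the traceless part of $A^{-1}\partial_\xi A$. We identify a traceless matrix $\Phi$ with the binary quadratic form $\tau\mapsto\det(\tau,\Phi\tau)$, whose roots are its eigenvectors. The entries of $\det(A)\Phi(\xi)$ are forms of degree $2d-1<n$.

At a base point $z$, the matrix $\Phi(\xi)$ depends linearly on $\xi\in\K^3/\K z$. If $\xi$ lies on the line of $\Lambda_t$ through $z$, then $(1,t_j)$ is an eigenvector of $\Phi(\xi)$. Thus, if $\Phi$ is nonzero at $z$, it defines the curve described above. Its values then fill a two-dimensional space $\mathcal N$ of quadratic forms without a common root, and $\mathcal N$ does not depend on $z$.

Suppose that this happens for some $z$. By Lemma \ref{lm:base}, $\Phi$ takes values in $\mathcal N$ everywhere. The identity
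\[\partial_\xi\Phi(\xi')-\partial_{\xi'}\Phi(\xi)+[\Phi(\xi),\Phi(\xi')]=0\]
shows that $\mathcal N$ is a subalgebra of $\mathfrak{sl}_2$. Its elements then have a common eigenvector, a contradiction.

So $\Phi$ vanishes at all base points, and hence identically. As $\pi$ was general, $\partial_i(P+\tau Q)\parallel P+\tau Q$ for all $\tau$. Thus $\partial_i(P,Q)\parallel(P,Q)$, and the claim follows from primitivity.
\end{proof}

\begin{lemma}\label{lm:descent}
Let $(P,Q)$ be $(P_0,Q_0)$ with $j=0$, or a $j$-system of degree $d\leq\lambda$. Put $g=GP-FQ$. Then there are a $(j+1)$-system $(P',Q')$ of degree $d'\leq\lambda$ and a form $C$, vanishing at no base point, such that
\begin{equation}\label{eq:descent}
Cg=GP'^{\,p}-FQ'^{\,p}.
\end{equation}
Moreover $\deg C\leq p\lambda$, $\deg\rad C\leq 2\lambda$, and $C\phi_a=(\phi'_a)^p$ on every line $a$ of $\Lambda$.
\end{lemma}
\begin{proof}
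In the situation of Lemma \ref{lm:twisted}, take $C=1$. So assume that $t_j=t$ for all $t\in T$. Then $g\parallel a_j$ on every line $a$ of $\Lambda$, so $g\times\partial_\theta g$ vanishes on $kn$ lines. If $d\leq\lambda$, its degree is $2(n+d)+e-1<6n$, and it is zero. For $g=\gamma$ it is zero by straightness. Hence the ratios of the entries of $g$ lie in $L^p(f)$.

Let $g''$ be a general linear combination of the entries of $g$, and let $g'$ be any linear combination. We claim that $g'/g''$ is a fractional linear function of $f$ over $L^p$. At a base point $z$, let $l'$ and $l''$ be the constant linear combinations of $F$ and $G$ with the same linear parts as $g'$ and $g''$. Then $(g'l''-g''l')/(g''G)$ is a first integral of positive order. By Proposition \ref{pr:foliation}(i), the form $g'l''-g''l'$ has multiplicity at least $p+2$ at $z$. It is a nontrivial linear combination of
\[Fg',\quad Gg',\quad Fg'',\quad Gg'',\]
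each of which has multiplicity at least $2$ at $z$. So the Wronskian of these four forms with respect to $\partial_\xi$, for a general $\xi\in\K^3$, has multiplicity at least $p+2$ at $z$. Its degree is $4(2n+d)-6<12n$, and Lemma \ref{lm:base} shows that it is zero.

Put $y=g'/g''$. By the chain rule, the Wronskian of $1,f,y,fy$ with respect to the derivation $d/df$ of $L^p(f)$ is zero as well. Hence these functions are linearly dependent over $L^p$, which proves the claim.

The fractional linear functions obtained for different $g'$ have a common denominator. Indeed, their sums are again fractional linear, and $f$ has degree $p>3$ over $L^p$. Together with Lemma \ref{lm:primitive}, this gives \eqref{eq:descent} for a form $C$ and a primitive pair $(P',Q')$. Differentiating \eqref{eq:descent}, we find
\begin{align}
F\,\partial_i(Cg)-Cg\,\partial_iF&=-Z\gamma_i\,P'^{\,p},\notag\\
G\,\partial_i(Cg)-Cg\,\partial_iG&=-Z\gamma_i\,Q'^{\,p},\label{eq:diff}\\
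C^2\,g\times\partial_ig&=-Z\gamma_i\,(P'\times Q')^p.\label{eq:wr}
\end{align}
The first two identities show that $C/\rad C$ divides $Z$. By \eqref{eq:descent}, $\rad C$ divides $P'\times Q'$, and this vector is nonzero by \eqref{eq:wr}. Therefore
\[pd'=d+\deg C\leq d+\deg Z+2d'.\]
In both cases of the lemma, $d+\deg Z\leq n+\lambda=(p-2)\lambda$. This gives $d'\leq\lambda$ and the bounds on $C$.

Suppose that an irreducible factor of $C$ vanishes at a base point. It does not divide $Z$, so it occurs in $C$ exactly once. It does not divide all $g\times\partial_ig$, since $g$ has a simple zero at that point. Then \eqref{eq:wr} implies that $p$ divides $2$, which is absurd.

Comparing linear parts in \eqref{eq:descent} now shows that $P'$ and $Q'$ are independent at the base points. Finally, the restriction of \eqref{eq:descent} to $a\in\Lambda_t$ gives $(P'+t_{j+1}Q')^p=C\phi_aa_j$.
\end{proof}

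\begin{proposition}\label{pr:sequence}
The system $(P_0,Q_0)$ belongs to a periodic sequence $(P_j,Q_j)_{j\in\mathbb Z}$ of $j$-systems of degree at most $\lambda$, in which consecutive terms are related as in Lemma \ref{lm:descent}.
\end{proposition}
\begin{proof}
Construct the systems for $j\geq 0$ by Lemma \ref{lm:descent}. Choose $M\geq 1$ such that $T$ and all the vectors $a$ are defined over $\F_{p^M}$. Then $(GP_M-FQ_M)\times\gamma$ vanishes on $kn$ lines and has smaller degree, so it is zero. Both factors are primitive and the systems have degree less than $n$. Hence $(P_M,Q_M)$ is a constant multiple of $(P_0,Q_0)$. Rescale it and extend periodically.
\end{proof}

We write $g_j$, $C_j$ and $\phi_{j,a}$ for the objects attached to the $j$-th system. Thus $g_0=\gamma$, and
\begin{equation}\label{eq:sequence}
C_jg_j=GP_{j+1}^p-FQ_{j+1}^p,\qquad C_j\phi_{j,a}=\phi_{j+1,a}^p .
\end{equation}
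In particular $\partial_\theta g_j\parallel g_j$. On the lines $a$ of $\Lambda_0\cup\Lambda_1\cup\Lambda_\infty$, we have $g_j\parallel a_j$ for every $j$.

\section{Multilinear polarization}

Let $Y_0,Y_1,\ldots$ be triples of variables. For a polynomial $A$, let $A^\sigma$ be obtained by raising its coefficients to the $p$-th power, so that $A(X)^p=A^\sigma(X^p)$.

\begin{lemma}\label{lm:subst}
Let $A(Y_0,\ldots,Y_i)$ have degree less than $p$ in each of $Y_s,\ldots,Y_{i-1}$. If $A$ vanishes under the substitution $Y_{s+r}=Y_s^{p^r}$ $(1\leq r\leq i-s)$, then $A=0$. The same holds for pairs of variables in place of triples.
\end{lemma}
\begin{proof}
Distinct monomials remain distinct, by the uniqueness of expansions in base $p$.
\end{proof}

A \emph{polarization of level $i$} of $g_j$ is a primitive vector $\Gamma_i^j(Y_0,\ldots,Y_i)$, homogeneous in each triple and of degree at most $1$ in each of $Y_0,\ldots,Y_{i-1}$, such that
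\[\Gamma_i^j(X,X^p,\ldots,X^{p^i})\parallel g_j.\]
By Lemma \ref{lm:subst} it is unique up to a constant, if it exists. Moreover, the substitution in that lemma turns it into a nonzero multiple of $\Gamma_s^j$. Note that $\Gamma_0^j=g_j$. When all polarizations of level $i$ exist, we put $D_i=\max_j\deg_{Y_i}\Gamma_i^j$.

\begin{lemma}\label{lm:raise}
Suppose that $\Gamma_i^j\parallel M(Y_i^p)\,Y_i$, where $M(Y_{i+1})$ is a nonzero matrix of rational functions over $\K(Y_0,\ldots,Y_{i-1})$, homogeneous in $Y_{i+1}$. Then $\Gamma_{i+1}^j$ exists, and
\[\Gamma_{i+1}^j(Y_0,\ldots,Y_i,Y_i^p)=\Delta(Y_i)\,\Gamma_i^j\]
for a form $\Delta$ in $Y_i$ alone. If $D$ and $D'$ are the degrees of $\Gamma_i^j$ and $\Gamma_{i+1}^j$ in their last triples, then $\deg\Delta\leq 2D'$ and $(p-2)D'\leq D$.
\end{lemma}
\begin{proof}
If $M$ has rank $1$, take a primitive vector spanning its image. It stays primitive under $Y_{i+1}=Y_i^p$, so $\Delta$ is constant and $pD'=D$.

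Otherwise, scale $M$ to be a primitive polynomial matrix, and write $M(Y_i^p)Y_i=\Delta\Gamma_i^j$. Let $\delta$ be an irreducible factor of $\Delta$, and put $M(Y_i^p)Y_i=\delta b$. Differentiating with respect to $Y_i$ gives
\[M(Y_i^p)\equiv b\otimes\nabla\delta\pmod\delta.\]
Since $M(Y_i^p)$ is primitive, neither $b$ nor $\nabla\delta$ is divisible by $\delta$. Hence $\Delta$ is squarefree, and $\delta$ divides every $2\times2$ minor of $M(Y_i^p)$. These minors have zero derivatives in $Y_i$, so they are divisible by $\Delta^p$. At least one of them is nonzero.

For $s<i$ it follows that
\[p\deg_{Y_s}\Delta\leq 2\deg_{Y_s}M\leq 2(\deg_{Y_s}\Delta+1),\]
so $\Delta$ does not involve $Y_s$. Thus $M(Y_{i+1})Y_i$ is a polarization of level $i+1$. Comparing degrees in $Y_i$ gives $\deg\Delta\leq 2D'$ and $pD'+1=D+\deg\Delta$.
\end{proof}

The next lemma is a local form of the fundamental theorem of projective geometry.

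\begin{lemma}\label{lm:fund}
Let $K$ be a field of characteristic $p\geq5$, and let $A_1,A_2\in K(x,y)^3$ be linearly independent. Write $\partial_1=\partial_x$, $\partial_2=\partial_y$, and suppose that
\[\sum_{r,s}\xi_r\xi_s\,\partial_rA_s\ \parallel\ \xi_1A_1+\xi_2A_2\]
identically in $\xi_1,\xi_2$. Then there are $c\in K(x,y)$ and $B_0,B_1,B_2\in K(x^p,y^p)^3$ such that
\[\xi_1A_1+\xi_2A_2=c\,\big((x\xi_2-y\xi_1)B_0+\xi_1B_1+\xi_2B_2\big).\]
\end{lemma}
\begin{proof}
The factor of proportionality is a linear form $\eta_1\xi_1+\eta_2\xi_2$. Put $\nabla_r=\partial_r-\eta_r$. Then
\[\nabla_1A_1=\nabla_2A_2=0,\qquad \nabla_1A_2=-\nabla_2A_1=:B.\]
The commutator $[\nabla_1,\nabla_2]$ is multiplication by a function $\omega$, and we get $\nabla_1B=-\omega A_1$ and $\nabla_2B=-\omega A_2$. Applying the commutator to $B$ gives
\[3\omega B=(\partial_2\omega)A_1-(\partial_1\omega)A_2.\]
If $\omega\neq0$, then $B=b_1A_1+b_2A_2$ with $\partial_1b_1+\partial_2b_2=0$. Comparing coefficients in $\nabla_1B$ and $\nabla_2B$ gives $\partial_1b_1+b_1b_2=-\omega$ and $\partial_2b_2-b_1b_2=-\omega$. Their sum yields $\omega=0$, a contradiction.

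Hence $\omega=0$, and the vectors $B$, $A_1+yB$ and $A_2-xB$ are killed by $\nabla_1$ and $\nabla_2$. Let $c$ be a nonzero entry of one of them. Dividing the three vectors by $c$ gives $B_0,B_1,B_2$.
\end{proof}

\begin{proposition}\label{pr:multilinear}
There are an integer $m$ and primitive vectors $\Gamma^j(Y_0,\ldots,Y_m)$, $j\in\mathbb Z$, homogeneous of degree $0$ or $1$ in each triple, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\Gamma^j(X,X^p,\ldots,X^{p^m})=E_jg_j$, where $\deg\rad E_j\leq 2(n+\lambda)/(p-3)$.
\item Every $\Gamma^j$ depends on $Y_0$.
\item For $0\leq s\leq m$, we have $\langle\Gamma^{-s},Y_s\rangle=0$. If $\Gamma^j$ depends on $Y_s$, then $\Gamma^j|_{Y_s=\xi}\parallel\Gamma^j$ whenever $\langle\Gamma^{-s},\xi\rangle=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: level one.} Write $\theta=\vartheta(X^p)$. By \eqref{eq:sequence} for $j=0$, and since $f\notin L^p$, the vectors $P_1^p,Q_1^p$ span the plane orthogonal to $\theta$. Let $\mathbf P_j$ be the matrix with columns $P_j^\sigma(Y_1)$ and $Q_j^\sigma(Y_1)$. There is a $2\times3$ matrix $\Psi(Y_1)$ of rank $2$ with
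\[Y_0\times\vartheta(Y_1)=\mathbf P_1\Psi Y_0 .\]
Then $\Psi(X^p)X\parallel(G,-F)$. By \eqref{eq:sequence} and Lemma \ref{lm:raise}, all polarizations of level one exist, and
\[\Gamma_1^j\parallel\mathbf P_{j+1}\Psi Y_0.\]
If $Y_0$ is orthogonal to $g_1^\sigma(Y_1)$, then $Y_0\times\vartheta\parallel g_1^\sigma(Y_1)$. Hence $\Psi Y_0\parallel(G^\sigma,-F^\sigma)(Y_1)$, and $\Gamma_1^j\parallel g_{j+1}^\sigma(Y_1)$.

Suppose that the polarizations exist up to some level $i\geq1$. Put
\[\widetilde\Gamma^j=(\Gamma_{i-1}^{j+1})^\sigma(Y_1,\ldots,Y_i),\qquad H=\langle\widetilde\Gamma^0,Y_0\rangle .\]
The polynomial $H$ is irreducible because $\widetilde\Gamma^0$ is primitive. We have:
\begin{enumerate}
\item[(a)] As linear maps in $Y_0$, all $\Gamma_i^j$ have rank $2$ and the same kernel.
\item[(b)] $\Gamma_i^j\parallel\widetilde\Gamma^j$ on the hypersurface $H=0$.
\end{enumerate}
For $i=1$ this was just shown. For $i>1$, use the substitution $Y_{1+r}=Y_1^{p^r}$. It shows that the ranks in (a) are at least $2$. The rest of (a) is the vanishing of certain $3\times3$ minors, and (b) is the vanishing of $\Gamma_i^j\times\widetilde\Gamma^j$ at $Y_0=\widetilde\Gamma^0\times v$, with $v$ arbitrary. These expressions have degree at most $3$ in each of $Y_1,\ldots,Y_{i-1}$, so Lemma \ref{lm:subst} reduces them to the case $i=1$.

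For general $v$, the vector $\Gamma_i^j(\widetilde\Gamma^0\times v,Y_1,\ldots,Y_i)$ is a nonzero polynomial multiple of $\widetilde\Gamma^j$. Hence $D_{i-1}\leq D_i+\deg_{Y_i}H$. Since the polarizations are constructed by Lemma \ref{lm:raise}, this gives
\begin{equation}\label{eq:gap}
\deg_{Y_i}H\geq(p-3)D_i .
\end{equation}

\emph{Step 2.} Consider the following statement, where derivatives are taken with respect to $Y_i$:
\begin{equation}\tag{$S_i$}
\langle\Gamma_i^{-i},Y_i\rangle=0,\quad\text{and}\quad\partial_\xi\Gamma_i^j\parallel\Gamma_i^j\ \text{ for all $j$ whenever }\langle\Gamma_i^{-i},\xi\rangle=0 .
\end{equation}
The statement $(S_0)$ holds because $\partial_\theta g_j\parallel g_j$. We show that $(S_{i-1})$ implies $(S_i)$ if $D_i\geq1$.

By (b) and $(S_{i-1})$, the polynomial $\langle\Gamma_i^{-i},Y_i\rangle$ is divisible by $H$. Its degree in $Y_i$ is at most $D_i+1$, so it is zero by \eqref{eq:gap}.

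Now put $\xi=\Gamma_i^{-i}\times v$, with $v$ arbitrary. On $H=0$, the vector $\xi$ is orthogonal to $\widetilde\Gamma^{-i}$. So $(S_{i-1})$ gives $\partial_\xi\widetilde\Gamma^j\parallel\widetilde\Gamma^j$ there for all $j$, and in particular $\partial_\xi H=0$ there. We may therefore differentiate (b) along $\xi$, and obtain $\partial_\xi\Gamma_i^j\parallel\Gamma_i^j$ on $H=0$. Thus $H$ divides $\partial_\xi\Gamma_i^j\times\Gamma_i^j$, whose degree in $Y_i$ is less than $3D_i$. By \eqref{eq:gap}, this product is zero.

\emph{Step 3.} Assume $(S_i)$ with $i\geq1$. We construct level $i+1$. As a function of $Y_i$, the vector $\alpha=\Gamma_i^{-i}$ is straight over $\K(Y_0,\ldots,Y_{i-1})$. By Lemma \ref{lm:straight}, $\alpha=Y_i\times\theta'(Y_i^p)$ for some $\theta'$.

In the chart $Y_i=(1,x,y)$, write
\[\alpha=Y_i\times(0,\xi_1,\xi_2)=(x\xi_2-y\xi_1,\,-\xi_2,\,\xi_1).\]
By (a), $\xi_1$ and $\xi_2$ are independent linear forms in $Y_0$, and $\Gamma_i^j=\xi_1A_1+\xi_2A_2$ with independent vectors $A_1,A_2$ not involving $Y_0$. The statement $(S_i)$ for the index $-i$ gives $\partial_\xi\xi\parallel\xi$. Then $(S_i)$ for the index $j$ is the hypothesis of Lemma \ref{lm:fund}, over $K=\K(Y_1,\ldots,Y_{i-1})$. So $\Gamma_i^j\parallel M'(Y_i^p)\alpha$ for a matrix $M'$, and Lemma \ref{lm:raise} applies.

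\emph{Step 4.} As $(p-2)D_{i+1}\leq D_i$, the construction reaches a first level $m+1$ with $D_{m+1}=0$. Put $\Gamma^j=\Gamma_{m+1}^j$. Property (ii) follows from (a).

The form $E_j$ is the product of the forms $\Delta(X^{p^i})$ arising in Lemma \ref{lm:raise}. Hence
\[\deg\rad E_j\leq 2\sum_{i\geq1}D_i\leq\frac{2D_0}{p-3},\]
and $D_0\leq n+\lambda$ gives (i).

For (iii), put $\xi=\Gamma^{-s}\times v$ and substitute $Y_{s+r}=Y_s^{p^r}$. Then $\Gamma^j$ becomes a multiple of $\Gamma_s^j$, and $\Gamma^j|_{Y_s=\xi}$ becomes the derivative of that multiple along $\xi$. So (iii) follows from $(S_s)$ and Lemma \ref{lm:subst}.
\end{proof}

\section{Lifting a dual net}

Recall that $\gamma=X\times\rho^q$ with $q=p^\varepsilon$, and that $a_{-\varepsilon}=a^q$.

\begin{lemma}\label{lm:joint}
For every line $a\in\Lambda_0\cup\Lambda_1\cup\Lambda_\infty$ that does not divide $E_0E_{-\varepsilon}$, the function $E_0\phi_{0,a}/(E_{-\varepsilon}\phi_{-\varepsilon,a})$ is constant on $a$.
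\end{lemma}
\begin{proof}
Let $J_j$ be the set of indices $s$ such that $\Gamma^j$ depends on $Y_s$. By Proposition \ref{pr:multilinear}(iii), $\Gamma^{-s}=Y_s\times\rho_s$ for a primitive vector $\rho_s$ in the other triples.

Let $s\in J_j$. As a linear map in $Y_s$, the vector $\Gamma^j$ has rank at least $2$, because it is primitive. Taking $\xi=\rho_s$ in Proposition \ref{pr:multilinear}(iii), we see that its kernel is spanned by $\rho_s$. Hence $\rho_s$ involves only triples on which $\Gamma^j$ depends. Thus
\begin{equation}\label{eq:closed}
s\in J_j\quad\text{implies}\quad J_{-s}\subseteq J_j .
\end{equation}

We claim that $\varepsilon\in J_0$. By Lemma \ref{lm:subst}, the substitution $Y_{\varepsilon+r}=Y_\varepsilon^{p^r}$ makes $\Gamma^0$ parallel to $Y_0\times\rho^{\sigma^\varepsilon}(Y_\varepsilon)$. If $\Gamma^0$ did not depend on $Y_\varepsilon$, the result would have zero derivatives in $Y_\varepsilon$. This would give $\partial_i\rho\parallel\rho$, contrary to Proposition \ref{pr:foliation}. Since also $0\in J_{-\varepsilon}$, it follows from \eqref{eq:closed} that $J_0=J_{-\varepsilon}$.

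Therefore the vector $\Gamma=(\Gamma^0,\Gamma^{-\varepsilon})$, with six entries, is multilinear in the triples $Y_s$ with $s\in J_0$. In each of them its kernel is spanned by $\rho_s$. As $\rho_s$ is primitive, there are polynomial bivectors $N_s$ with
\begin{equation}\label{eq:exchange}
\Gamma\wedge\Gamma|_{Y_s=\xi}=\langle\Gamma^{-s},\xi\rangle\,N_s .
\end{equation}

Let $\Pi_a$ be the set of all $(Y_0,\ldots,Y_m)$ with $\langle a_{-s},Y_s\rangle=0$ for every $s$. Since $g_j\parallel a_j$ on $a$, Lemma \ref{lm:subst} for pairs of variables shows that $\Gamma^j\parallel a_j$ on $\Pi_a$. By \eqref{eq:exchange}, changing one triple within $\Pi_a$ replaces $\Gamma$ by a parallel vector. So $\Gamma$ is projectively constant on $\Pi_a$. In particular $(E_0g_0,E_{-\varepsilon}g_{-\varepsilon})$ is projectively constant on $a$, which is the assertion.
\end{proof}

\begin{proposition}\label{pr:lift}
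There are nonzero scalars $c_a$ such that the vectors $\tilde a=(a,c_aa^q)\in\K^6$ satisfy the relations \eqref{eq:block} with the same coefficients $\kappa_a$ as the vectors $a$.
\end{proposition}
\begin{proof}
Call the lines in Lemma \ref{lm:joint} \emph{good}. Since $\deg\rad(E_0E_{-\varepsilon})<5\lambda$, there are more than $3n-5\lambda$ good lines. Starting from $R_0=E_0/E_{-\varepsilon}$, we construct homogeneous rational functions $R_i$ with
\begin{equation}\label{eq:R}
R_{i+1}^p=R_i\,C_{i-\varepsilon}/C_i .
\end{equation}
Put $\chi_{i,a}=R_i\phi_{i,a}/\phi_{i-\varepsilon,a}$. By \eqref{eq:sequence}, the relation \eqref{eq:R} gives $\chi_{i+1,a}^p=\chi_{i,a}$.

Suppose that $R_i$ has been constructed, so that $\chi_{i,a}$ is a nonzero constant on each good line. Let $b_i$ be the total degree of the factors of its numerator and denominator that do not divide $E_0E_{-\varepsilon}$. Then $b_0=0$, and \eqref{eq:R} gives $b_{r+1}\leq(b_r+2p\lambda)/p$ for $r<i$. Hence $b_i\leq3\lambda$. The function $S=R_iC_{i-\varepsilon}/C_i$ therefore satisfies
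\[\deg\rad S\leq5\lambda+3\lambda+4\lambda=12\lambda<n .\]

By \eqref{eq:sequence}, $S$ restricts to a $p$-th power on every good line $a$. So the polynomial vector $w=(\rad S)\nabla S/S$ is parallel to $a$ on that line, and $w\times\gamma$ vanishes on all good lines. Since $e<n+\lambda$, its degree is less than $n+13\lambda<3n-5\lambda$. Thus $w$ is a multiple of $\gamma$. But $\deg w<n\leq\deg\gamma$, so $w=0$. Hence $S$ is a $p$-th power, and $R_{i+1}$ exists.

No $C_j$ vanishes at a base point. By \eqref{eq:R}, the order of $R_0$ along any irreducible curve through a base point is divisible by all powers of $p$, and so it is zero. Thus $R_0$, and with it every $R_i$, is regular and nonzero at the base points. Consequently $\chi_{0,a}=\chi_{i,a}^{p^i}$ holds on \emph{every} line $a$ of $\Lambda$ for all $i$. Hence $\chi_{0,a}$ is a nonzero constant; call it $1/c_a$.

Let $z$ be a base point and let $a\in\Lambda_t$ pass through $z$. We have $t^q=t$ by Proposition \ref{pr:foliation}(ii). Evaluating at $z$, we get
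\[\phi_{0,a}\,\tilde a=\big(P_0+tQ_0,\ R_0^{-1}(P_{-\varepsilon}+tQ_{-\varepsilon})\big).\]
This is \eqref{eq:block} for both $a$ and $\tilde a$, with $\kappa_a=\phi_{0,a}(z)$.
\end{proof}

\section{Dual nets in a finite subplane}

\begin{proposition}\label{pr:subplane}
If, in suitable coordinates, all lines of $\Lambda$ are defined over $\F_q$, then $\Lambda$ is balanced.
\end{proposition}
\begin{proof}
The vector $\gamma\times(X\times X^q)$ vanishes on $kn$ lines and has degree $e+q+2<4n$. So $\gamma$ is a constant multiple of $X\times X^q$. Its zeros are the points of $\PG(2,q)$, and they are all simple. Write $d=d_0$; then $d=q+1-n\leq n/14$.

Let $a\in\Lambda_t$. The form $\phi_{0,a}$ has $d$ simple zeros, namely the rational points of $a$ that are not base points. By \eqref{eq:gamma}, $Z\phi_{0,a}$ is a constant multiple of $F_t/a$ on $a$. Hence these $d$ points are the nodes on $a$, and $Z$ meets $a$ only at nodes.

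Let $N$ be a node on $\nu_N$ lines. Then $Z$ meets each of these lines at $N$ with multiplicity $\nu_N-2$. On the other hand, $Z\gamma$ has multiplicity at least $\nu_N-1$ at $N$. So $Z$ has multiplicity exactly $\nu_N-2$ at $N$, and none of these lines is tangent to $Z$ there.

Let $\mathcal C$ be an irreducible factor of $Z$, of degree $D$, occurring with exponent $r$. Let $\mu_N$ be its multiplicity at $N$. Summing over the nodes of one component $\Lambda_t$, we have
\begin{equation}\label{eq:counts}
\sum\mu_N\nu_N=nD,\qquad\sum\mu_N\leq dD .
\end{equation}
The first relation is B\'ezout's theorem for $\mathcal C$ and $F_t$. For the second, note that $P_0+tQ_0$ vanishes at these nodes. Up to a nonzero factor it has the same linear part there as $\gamma$, so it does not vanish on $\mathcal C$.

Now sum over the nodes of all components. B\'ezout's theorem for $\mathcal C$ and $Z/\mathcal C^r$, and the genus bound for $\mathcal C$, give
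\[\sum\mu_N(\nu_N-2-r\mu_N)\leq D(\deg Z-rD),\qquad\sum\mu_N(\mu_N-1)\leq D(D-1).\]
Adding $r$ times the second inequality to the first yields $\sum\mu_N(\nu_N-2-r)<nD$. By \eqref{eq:counts}, $k(n-(r+2)d)<n$. Therefore
\begin{equation}\label{eq:r}
r>\frac{5n}{6d}-2 .
\end{equation}

At a rational point $z$ that is not a base point, $f$ or $1/f$ is regular. By Proposition \ref{pr:foliation}(i), its differential vanishes at $z$ to order at least $p-1$. Hence $Z(z)=0$. So $\rad Z$ passes through
\[q^2+q+1-n^2=(2d-1)(q+1)-d^2+1\]
rational points. Counting along the $q+1$ rational lines through a base point, and using $q+1\geq15d$, we obtain $\deg\rad Z>2d-1-d/15$. If $d\geq2$, this gives $\deg\rad Z\geq3d/2$. Then \eqref{eq:r} yields
\[\deg Z>\frac{5n}{4}-3d>n,\]
a contradiction.

Every line of $\Lambda$ contains a node, since $n\geq 2$. So $d=1$, and the lines of each component pass through a single node. The form $Z$ has degree $n-2>0$ and multiplicity $n-2$ at each of these $k$ nodes. Hence they lie on a line $l$. Then $\phi_{0,a}$ is a constant multiple of $l$ on each line $a$. Since $\kappa_a=\phi_{0,a}(z)$ in the block of $z$, the dual net is balanced.
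\end{proof}

\begin{theorem}\label{th:balanced}
Let $\K$ be algebraically closed of characteristic $p\geq17$. Every dual $k$-net in $\PG(2,\K)$ with $k\geq6$ and stable $T$ is balanced.
\end{theorem}
\begin{proof}
Take a counterexample of minimal order $n$, over all such fields. Then $n\geq2$, and $T\subset\overline{\F}_p\cup\{\infty\}$ by Proposition \ref{pr:foliation}. The relations \eqref{eq:block}, the net axioms and one failure of \eqref{eq:triangle} amount to finitely many equations and inequations over $\overline{\F}_p$. By the Nullstellensatz, we may assume that $\K=\overline{\F}_p$.

Let $\widetilde V\subseteq\K^6$ be the span of the vectors $\tilde a$ of Proposition \ref{pr:lift}. It projects onto $\K^3$.

Suppose that $\dim\widetilde V>3$. Take $a,b,c$ from three different components, violating \eqref{eq:triangle}. They are not in one block, so $\tilde a,\tilde b,\tilde c$ span a three-dimensional subspace $V'$. Together with two lifted points from different components, $V'$ contains their whole block. The line of this block contains no other lifted point, as one sees by projecting to $\K^3$. So the lifted points in $V'$ form a dual $k$-net of smaller order, with the same $T$ and the same function $h$. It is balanced by minimality, a contradiction.

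Hence $\dim\widetilde V=3$, and $c_aa^q=Ma$ for a fixed matrix $M$. This matrix is invertible, since the vectors $a^q$ span $\K^3$. By Lang's theorem \cite{la}, the semilinear map $v\mapsto M^{-1}v^q$ becomes $v\mapsto v^q$ in a suitable basis. It fixes every point of $\Lambda$, so $\Lambda$ is defined over $\F_q$. Proposition \ref{pr:subplane} now gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Parts (i) and (ii) were proved in Proposition \ref{pr:foliation}. For (iii), as long as the set of parameters is not stable, delete an element so that the cross-ratio field shrinks. This can happen at most $\Omega(\ell)$ times. We are left with at least six components whose parameter set is stable. By Theorem \ref{th:balanced}, they form a balanced dual net. Normalize three of their parameters to $0,1,\infty$. Proposition \ref{pr:linear} then shows that $\Lambda$ is linear over $\F_{p^\ell}$.
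\end{proof}

\end{document}
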